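\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ci}{{\bf C}_{\infty}}
\newcommand{\Car}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Res}{{\rm Res}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{trace}{Trace Formula}
\newtheorem*{ques}{Question}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{note}{Note}

\title[Odd Zeros of the Goss Zeta Function]{Goss Zeta Functions of Hermitian Curves: Odd Zeros and Newton Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Goss zeta function of a curve over a finite field can vanish at negative odd integers. This happens in every characteristic and to arbitrarily high order, and answers a question of Thakur in the negative. The examples are quotients of the Hermitian curve, for which we factor the special polynomials explicitly. We also compute the zeta function of the Hermitian curve over $\F_{r^2}$ at the exponent $r+1$, and find that it has no Newton slope in common with that of the affine line. This disproves the form of the Riemann hypothesis proposed by Kramer-Miller and Upton for non-ordinary curves. On the other hand, if the class number is prime to the characteristic and there is a prime of degree one, we prove that there is no zero at a negative odd integer prime to the class number.
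\end{abstract}

\tableofcontents

\section*{Introduction}

This paper concerns the zeros of the Goss zeta function of a non-ordinary curve. We show that two properties of these zeros, known for the affine line and for ordinary curves and expected in general, fail for the Hermitian curve and its quotients.

Let $K$ be a global function field of genus $g$ with constant field $\F_q$ of characteristic $p$. Let $\infty$ be a place of degree one, $A\subset K$ the ring of functions regular away from $\infty$, and $h$ the class number of $A$. Fix a uniformizer $\pi$ at $\infty$, and call a function \emph{monic} if its expansion in $\pi$ has leading coefficient $1$. Let $\Ci$ be a completed algebraic closure of $K_\infty$, with valuation $v$.

For a nonzero ideal $\fa\subset A$, let $a$ be the monic generator of $\fa^h$, and let $\langle\fa\rangle\in\Ci$ be the unique $1$-unit whose $h$th power is $\pi^{h\deg\fa}a$. Put $[\fa]=\pi^{-\deg\fa}\langle\fa\rangle$. Thus $[\fa]^j$ is the monic generator of $\fa^j$ whenever $\fa^j$ is principal. Following Goss \cite[Chapter 8]{Goss}, define
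\[
\zeta_A(t,s)=\sum_{\fa}\langle\fa\rangle^{-s}t^{\deg\fa}\quad(s\in\Z_p),\qquad
Z_A(j;t)=\sum_{\fa}[\fa]^{j}t^{\deg\fa}\quad(j\in\Z).
\]
The first series is entire in $t$, and we write $R_A(s)$ for the multiset of slopes of its Newton polygon. These slopes play the role of the real parts of the zeros. For $j>0$ the second series is a polynomial, and $\zeta_A(-j):=Z_A(j;1)$. The order of vanishing of $\zeta_A$ at $-j$ is that of $Z_A(j;t)$ at $t=1$. An integer is called \emph{even} if it is divisible by $q-1$, and \emph{odd} otherwise.

Like the Riemann zeta function, $\zeta_A$ vanishes at the negative even integers. In the absence of a functional equation, the behavior at the odd ones is less clear, and in 1995 Thakur \cite{Th} raised the following question.

\begin{ques}
Is $\zeta_A(-j)\neq0$ for every odd $j>0$?
\end{ques}

Goss \cite[\S3.3]{Go2} expected more, namely that for such $j$ the polynomial $Z_A(j;t)$ has no zero of absolute value $1$. The main results on this Question and on the slopes are as follows.
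\begin{itemize}
\item[1.] The answer is yes when $h=1$ (Thakur \cite{Th}).
\item[2.] For $A=\F_q[T]$ all slopes have multiplicity one. This Riemann hypothesis is due to Wan \cite{Wan} and Diaz-Vargas \cite{DV1} for $q=p$, and to Sheats \cite{Sh} in general.
\item[3.] If the curve is ordinary, then $R_A(s)$ consists of $R_{\F_q[T]}(s)$ together with $g$ slopes equal to $0$, and the answer to the Question is yes (Kramer-Miller and Upton \cite{KMU}).
\end{itemize}
For the supersingular elliptic curve of class number one over $\F_2$, B\"ockle \cite{Bo} had already found the slopes of the affine line, with the first one doubled. Kramer-Miller and Upton \cite[\S1.2.1]{KMU} propose an extension of their theorem to all curves. When $\infty$ has degree one, it includes the following assertion.

\begin{conj}
For every $A$ and every $s\in\Z_p$, the multiset $R_A(s)$ consists of $R_{\F_q[T]}(s)$ together with $g$ further slopes.
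\end{conj}

We now describe our results. Let $r$ be a power of $p$, let $q=r^2$, and let $n$ divide $r-1$. Let $X$ be the Hermitian curve $y^r+y=x^{r+1}$ over $\F_q$, and let
\[
A_n\subset A_1=\F_q[x,y]/(y^r+y-x^{r+1})
\]
be the ring of invariants of the group
\[
H=\{(x,y)\mapsto(\lambda x,\lambda^2y)\mid \lambda^n=1\}.
\]
We use $(x/y)^n$ as the uniformizer at infinity for $A_n$.

\begin{theoA}
Let $n>1$ and $m=(r-1)/n$. For any $k_1,\dots,k_m\geq0$, the integer $j=(r+1)(q^{k_1}+\cdots+q^{k_m})$ is odd, and
\[
Z_{A_n}(j;t)=(1-t)^m .
\]
In particular, in every characteristic, Goss zeta functions have zeros of arbitrarily high order at negative odd integers.
\end{theoA}

The smallest case is $\zeta_A(-4)=0$ for the elliptic curve $w^2=y^3+y$ over $\F_9$. When $m\geq2$, a single ring has infinitely many such zeros with $j$ prime to $p$. Changing the uniformizer multiplies the zeros of $Z_A(j;t)$ by a root of unity, so Goss's expectation fails for every choice. In odd characteristic we also give examples in which $\zeta_A(-j)$ itself vanishes for every choice (Corollary \ref{allsigns}).

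\begin{theoB}
The multiset $R_{A_1}(r+1)$ consists of $(r+1)(r^3-1)$, taken twice, and of the numbers
\[
(r+1)\big((2r-1)q^{d-1}-1\big),\qquad d\geq3,
\]
each taken once. It is disjoint from $R_{\F_q[T]}(r+1)$. Hence the Conjecture is false in every characteristic, even if finitely many exceptions are allowed.
\end{theoB}

The class group of $A_n$ is killed by $r+1$, and the exponents in Theorem A are multiples of $r+1$. The next result shows that some such relation with the class number is unavoidable.

\begin{theoC}
Suppose that $A$ has a prime of degree one. If $j>0$ is odd and $\gcd(pj,h)=1$, then $\zeta_A(-j)\neq0$.
\end{theoC}

Theorems A and B rest on the linear equivalence $rR+FR\sim(r+1)\infty$, where $F$ is the $q$-power Frobenius. On $X$ this equivalence is cut out by the tangent line at $R$. It allows us to write $[\fa]^{r(r+1)}$ as the norm of a product of linear forms (\S\ref{curve}). Anderson's trace formula then expresses $Z_{A_n}(j;t)$ as a characteristic polynomial of a twisted Cartier operator (\S\ref{cartier}). For the exponents of Theorem A this operator is triangular in a basis of monomials (\S\ref{odd}). For Theorem B it becomes, in a limit, a companion matrix in a basis of logarithmic differentials (\S\ref{slopes}). Theorem C is proved in \S\ref{nonvanishing}, by separating the ideal classes with Kummer theory.

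Two comparisons with earlier work should be made.
\begin{itemize}
\item Thakur \cite{Th} and Diaz-Vargas \cite{DV2} found zeros of unexpectedly high order at \emph{even} integers, where a trivial zero is already present. At the integers of Theorem A there is no trivial zero. As in their examples, our exponents have bounded digit sum for each fixed curve.
\item The use of trace formulas to locate the zeros goes back to \cite{Bo} and \cite{KMU}. The argument of \cite{KMU} compares an ordinary curve with the affine line, and Theorem B shows that the conclusion of this comparison does not extend to all curves. Theorem B is compatible with the weaker statement, conjectured by Goss \cite{Go1}, that almost all slopes are simple. We do not decide that statement.
\end{itemize}

\section{Powers of Ideals on Quotients of the Hermitian Curve}\label{curve}

The following facts about $X$ are standard \cite[\S6.4]{St}. It has genus $r(r-1)/2$ and a single point $\infty$ at infinity, where $x$ and $y$ have poles of orders $r$ and $r+1$. The monomials $x^ay^b$ with $b\leq r-1$ form a basis of $A_1$ and have distinct pole orders. The divisor of $dx$ is $(r^2-r-2)\infty$, and $dy=x^rdx$.

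With respect to $\pi=x/y$, both $x$ and $y$ are monic. The element $h_\lambda\in H$ corresponding to $\lambda$ multiplies $\pi$ by $\lambda^{-1}$. So the quotient $X/H$ has a single point at infinity, which is rational and has uniformizer $\pi^n$. An element of $A_n$ is monic if and only if it is monic in $A_1$.

We regard $X$ as a curve over $k=\Ci$. Write $\phi$ for the morphism $(x,y)\mapsto(x^r,y^r)$, so that $F=\phi^2$. For a function $f$, let $f^{(r)}$ be obtained by raising the coefficients of $f$ to the power $r$. Thus $f^r=\phi^*f^{(r)}$. The inclusion $A_1\subset k$ defines a point $P_0=(\xi,\eta)\in X(k)$, and we put
\[
P_i=F^iP_0=(\xi^{q^i},\eta^{q^i}).
\]
These points are pairwise distinct, because $\xi$ is transcendental over $\F_q$.

For an affine point $R=(a,b)\in X(k)$, let
\[
\ell_R=y-a^rx+b^r
\]
be the tangent line at $R$. The divisor computed below is the fundamental equivalence for maximal curves \cite{RS}.

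\begin{lemm}\label{tangent}
For affine points $R=(a,b)$ and $Q$,
\[
\ell_R^r+\ell_R=(x-a)^r(x-a^q),\qquad d\ell_R=(x-a)^rdx,\qquad \ell_Q(R)^r=\ell_R(FQ).
\]
The divisor of $\ell_R$ is $rR+FR-(r+1)\infty$.
\end{lemm}

\begin{proof}
The three identities follow by expanding, using $b^q+b^r=a^{q+r}$. The function $\ell_R$ vanishes at $R$ and $FR$, and at each of its zeros it has the same order as $\ell_R^r+\ell_R$. By the first identity, these points account for all $r+1$ zeros.
\end{proof}

Since $\lambda^r=\lambda$, we have
\begin{equation}\label{equiv}
\ell_{h_\lambda Q}(h_\lambda R)=\lambda^2\ell_Q(R).
\end{equation}
It follows that
\[
L_R:=\prod_{\lambda^n=1}\ell_{h_\lambda R}
\]
is $H$-invariant, so $L_R\in A_n\otimes k$. It depends only on the image of $R$ in $X/H$.

For $\beta\in A_n\otimes k$ and an ideal $\fa\subset A_n$, write $\beta(\fa)$ for the product of the values of $\beta$ at the $\deg\fa$ geometric points of $\fa$, counted with multiplicity.

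\begin{lemm}\label{norm}
For every nonzero ideal $\fa\subset A_n$, the ideal $\fa^{r+1}$ is principal, and
\[
[\fa]^{r(r+1)q^i}=L_{P_i}(\fa),\qquad i\geq0 .
\]
\end{lemm}

\begin{proof}
We may assume that $\fa=\fp$ is prime. Let $Q_1,\dots,Q_d\in X$ lift its geometric points, and put $G=L_{Q_1}\cdots L_{Q_d}$. Frobenius permutes the factors, so $G\in A_n$. The function $G$ is monic, and by Lemma \ref{tangent} it generates $\fp^{r+1}$. Hence $[\fp]^{(r+1)q^i}=G(P_i)$.

The product of all the $\lambda^2$ is $1$. So Lemma \ref{tangent} and (\ref{equiv}) give
\[
L_Q(R)^r=\prod_\lambda\ell_R(h_\lambda FQ)=\prod_\lambda\lambda^2\ell_{h_\lambda^{-1}R}(FQ)=L_R(FQ).
\]
Therefore $G(P_i)^r=L_{P_i}(FQ_1)\cdots L_{P_i}(FQ_d)=L_{P_i}(\fp)$.
\end{proof}

\section{The Cartier Operator}\label{cartier}

Let $\Car$ be the $k$-linear Cartier operator attached to $\phi$, acting on the rational differentials of $X$. It is the usual $r^{-1}$-linear Cartier operator followed by $\omega\mapsto\omega^{(r)}$. We recall its properties.
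\begin{itemize}
\item[(C1)] $\Car(\phi^*f\cdot\omega)=f\,\Car\omega$ and $\Car(d\log f)=d\log f^{(r)}$.
\item[(C2)] $\Car(x^adx)=x^{(a+1)/r-1}dx$ if $r\mid a+1$, and $\Car(x^adx)=0$ otherwise.
\item[(C3)] If $\omega$ has a pole of order at most $e\geq0$ at $R$, then $\Car\omega$ has a pole of order at most $\lceil e/r\rceil$ at $\phi R$, with the same residue.
\end{itemize}

The cover $X\to X/H$ is tame. So the module $\Omega_n$ of regular differentials of $A_n\otimes k$ is the space of $H$-invariant differentials on $X$ that are regular away from $\infty$, and $\Car$ restricts to the Cartier operator of $X/H$. We use Anderson's trace formula \cite[Theorem 1]{An} in rank one; see \cite[\S8.3]{BP} for the version with coefficients.

\begin{trace}
Let $\beta\in A_n\otimes k$, and define $U:\Omega_n\to\Omega_n$ by $U\omega=\Car^2(\beta\omega)$. Let $W\subset\Omega_n$ be a finite dimensional $U$-stable subspace such that each element of $\Omega_n$ is sent into $W$ by some power of $U$. Then
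\[
\sum_{\fa}\beta(\fa)\,t^{\deg\fa}=\det(1-tU\mid W).
\]
\end{trace}

We call such a subspace $W$ a \emph{nucleus} for $U$. The next lemma is a computation of a familiar kind; see \cite{PW} for the action of the Cartier operator on the cohomology of $X$.

\begin{lemm}\label{monomial}
Let $a,b\geq0$ and $a+b\leq2r-2$. If $a,b\leq r-1\leq a+b$, then
\[
\Car(x^ay^bdx)=(-1)^{a+b-r+1}\binom{b}{r-1-a}\,x^{r-1-a}y^{a+b-r+1}dx .
\]
Otherwise $\Car(x^ay^bdx)=0$. In particular, $\Car$ kills every holomorphic differential.
\end{lemm}

\begin{proof}
Suppose first that $a,b\leq r-1$. Writing $y=x^{r+1}-y^r$ and using (C1), we get
\[
\Car(x^ay^bdx)=\sum_{i=0}^{b}(-1)^{b-i}\binom bi\,y^{b-i}\,\Car(x^{a+(r+1)i}dx).
\]
By (C2), only the term with $a+i=r-1$ can be nonzero. This gives the formula, and gives $0$ when $a+b<r-1$.

If $a\geq r$ or $b\geq r$, we remove a factor $x^r$ or $y^r$ by (C1). What remains is a monomial of total degree at most $r-2$, which is killed by $\Car$. Finally, the holomorphic differentials are spanned by the $x^ay^bdx$ with $a+b\leq r-2$.
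\end{proof}

By Lemma \ref{tangent}, the differential $d\log\ell_R$ has simple poles at $FR$ and $\infty$ and no others. Its residue at $FR$ is $1$.

\begin{lemm}\label{residue}
If all the poles of $\omega$ have order at most $r$, then
\[
\Car^2\omega=\sum_{R\neq\infty}\Res_R(\omega)\,d\log\ell_R .
\]
\end{lemm}

\begin{proof}
By (C3), the differential
\[
\Car\omega-\sum_{R\neq\infty}\Res_R(\omega)\,d\log\ell_{\phi^{-1}R}
\]
is regular away from $\infty$ and has at most a simple pole there. By the residue theorem it is holomorphic, so $\Car$ kills it. Now apply (C1), noting that $\ell_{\phi^{-1}R}^{(r)}=\ell_R$.
\end{proof}

\section{Zeros at Odd Integers}\label{odd}

We deduce Theorem A from a more general factorization. In its statement, the powers of $q$ need not be distinct.

\begin{theo}\label{product}
Let $c$ be a multiple of $n$ with $0\leq c\leq r-1$. Let $j_0$ be a sum of $(r-1-c)/n$ powers of $q$, let $j_1$ be a sum of $c/n$ powers of $q$, and put $j=(r+1)(j_0+rj_1)$. Then $j\equiv(q-1)/n \pmod{q-1}$, and
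\[
Z_{A_n}(j;t)=\prod_{(a,b)}\left(1-(-1)^b\binom cb\binom{a+b}{c}\,t\right),
\]
where $(a,b)$ runs over the pairs of nonnegative integers with $a+b\leq r-1$ and $n\mid a+2b+1$.
\end{theo}

\begin{proof}
Modulo $q-1$ we have
\[
j\equiv(r+1)\,\frac{r-1-c+rc}{n}=\frac{q-1}{n}\,(1+c)\equiv\frac{q-1}{n}.
\]

Let $\beta_0$ be the product of the $L_{P_i}$ over the summands $q^i$ of $j_0$, and define $\beta_1$ in the same way from $j_1$. By Lemma \ref{norm}, $[\fa]^{rj}=\beta(\fa)$ with $\beta=\beta_0\beta_1^r$. Put $\gamma=\beta_1^{(r)}$. By (C1), the operator in the Trace Formula is
\[
U\omega=\Car\big(\gamma\,\Car(\beta_0\omega)\big).
\]
The polynomials $\beta_0$ and $\gamma$ are products of $r-1-c$ and of $c$ linear forms respectively, and in each of these forms $y$ has coefficient $1$.

We first find a nucleus. Let $V$ be the space of differentials on $X$ that are regular away from $\infty$ and have a pole of order at most $r+1$ there. It has the basis $x^ay^bdx$, $a+b\leq r-1$. The function $\beta$ has a pole of order $(q-1)(c+1)$ at $\infty$. By (C3), $U$ therefore takes a pole of order at most $e$ at $\infty$ to one of order at most
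\[
c+1+\left\lceil\frac{e-c-1}{q}\right\rceil .
\]
For $e=r+1$ this equals $c+2\leq r+1$, and for $e\geq r+2$ it is less than $e$. Hence the space $W=V^H$ is a nucleus. It is spanned by the basis elements with $n\mid a+2b+1$.

Next we show that $U$ is triangular on $V$. Take a basis element $x^ay^bdx$, a monomial $x^iy^l$ of $\beta_0$, and a monomial $x^{i'}y^{l'}$ of $\gamma$. Thus
\[
i+l\leq r-1-c,\qquad i'+l'\leq c .
\]
By Lemma \ref{monomial}, $\Car(x^{a+i}y^{b+l}dx)$ is either zero or a multiple of
\[
x^{r-1-a-i}y^{a+i+b+l-r+1}dx,
\]
and in the latter case the total degree $b+l$ is at most $r-1$. So Lemma \ref{monomial} applies again after multiplication by $x^{i'}y^{l'}$. The result is either zero or a multiple of a basis element $x^{a'}y^{b'}dx$, with
\[
a'=a+i-i',\qquad b'=b+l+i'+l'-(r-1).
\]
We have $b'\leq b$. Equality forces $l=r-1-c$, $i=0$ and $i'+l'=c$, and then $a'=a-i'\leq a$. Thus $U$ is triangular for the lexicographic order on $(b,a)$. Its diagonal entries come only from the monomials $y^{r-1-c}$ of $\beta_0$ and $y^c$ of $\gamma$, both of which have coefficient $1$.

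By Lemma \ref{monomial}, the diagonal entry at $x^ay^bdx$ is zero unless $b\leq c\leq a+b$. In that case it equals
\[
(-1)^{a+b-c}\binom{r-1-(c-b)}{a+b-c}\cdot(-1)^b\binom{a+b}{b}.
\]
In characteristic $p$ we have $(1+z)^{r-1-e}\equiv(1+z)^{-1-e}\pmod{z^r}$. Hence the factor to the left of the dot is $\binom{a}{c-b}$, and the entry is
\[
(-1)^b\binom{a}{c-b}\binom{a+b}{b}=(-1)^b\binom cb\binom{a+b}{c}.
\]
The right hand side also vanishes when $b>c$ or $a+b<c$, so it gives the entry in all cases.

The Trace Formula now shows that $Z_{A_n}(rj;t)$ is the stated product. Its coefficients lie in $\F_p$, and they are the $r$th powers of the coefficients of $Z_{A_n}(j;t)$. So the two polynomials are equal.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $c=0$ in Theorem \ref{product}. Since $n>1$, the integer $j$ is odd. The factors with $b>0$ equal $1$, and those with $b=0$ equal $1-t$. The latter are indexed by the $a\leq r-1$ with $n\mid a+1$, and there are $(r-1)/n$ of these.

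To make $m$ arbitrarily large, take $n=2$ if $p>2$. If $p=2$, take $n=3$ and let $r$ be a power of $4$.
\end{proof}

\begin{coro}\label{allsigns}
Let $p>2$, $r\geq p^3$, $n=2$ and $c=p+1$. Then every $j$ as in Theorem \ref{product} is odd, and $\zeta_{A_2}(-j)=0$ for every choice of uniformizer at infinity.
\end{coro}

\begin{proof}
Changing the uniformizer replaces $Z_{A_2}(j;t)$ by $Z_{A_2}(j;\epsilon^jt)$ for some $\epsilon\in\F_q^*$, and here $\epsilon^j=\pm1$. By Lucas's theorem, the pair $(a,b)=(1+p+p^2,0)$ contributes the factor $1-t$. The pair $(p,1)$ contributes $1+t$.
\end{proof}

\begin{note}
The case $r=3$, $n=2$, $j=4$ can be checked by hand. Put $w=x^2$, so that the curve is $w^2=f(y)=y^3+y$, with group of rational points $(\Z/4\Z)^2$. The ideals of a given class and degree $d\geq2$ are parametrized by an affine space of positive dimension over $\F_9$, so their fourth powers sum to $0$.

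In degree one, each root $e$ of $f$ gives a point of order $2$, which contributes $(y-e)^2$. The four halves of this point contribute $(w-\mu(y-e))^2/(y-e)$, where $\mu^4=1$. The total is
\[
\sum_e(y-e)^2+4\sum_e\frac{f(y)}{y-e}=\sum_e e^2+f'(y)=1+1=-1 .
\]
Thus $Z_{A_2}(4;t)=1-t$.
\end{note}

\section{The Slopes at the Exponent $r+1$}\label{slopes}

In this section $n=1$. We abbreviate $\ell_i=\ell_{P_i}$ and put
\[
u=\xi^q-\xi,\qquad w_i=\ell_i(P_0)=\eta-\xi^{rq^i+1}+\eta^{rq^i}\quad(i\geq1).
\]

\begin{theo}\label{closed}
We have
\[
Z_{A_1}(-(r+1);t)=1+\frac{t}{u^{r+1}}+\sum_{d\geq2}\frac{\xi^{q^d}-\xi^q}{u\,w_1w_2\cdots w_{d-1}\,w_{d-1}^{\,r}}\;t^d .
\]
\end{theo}

\begin{proof}
Put $\kappa=r(r+1)$. We compute $Z_{A_1}(-\kappa;t)$ by approximating $-\kappa$ with the positive integers $\kappa(q^N-1)$, $N\geq2$, and then take $r$th roots of the coefficients.

By Lemma \ref{norm}, $[\fa]^{\kappa(q^N-1)}=\beta(\fa)$ with $\beta=(\ell_0\cdots\ell_{N-1})^{q-1}$. Put $D=\ell_1\cdots\ell_N$. Since $\ell_i^q=F^*\ell_{i+1}$, property (C1) gives
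\[
U(D\theta)=D\cdot M\theta,\qquad\text{where}\quad M\theta=\Car^2(\theta\,\ell_N/\ell_0).
\]
Thus $U$ on $\Omega_1$ is conjugate to $M$ on $D^{-1}\Omega_1$. Let $W\subset D^{-1}\Omega_1$ be the space with basis
\[
\theta_i=d\log\ell_{i-1},\qquad 1\leq i\leq N .
\]
The only affine pole of $\theta_i$ is a simple one at $P_i$, with residue $1$.

We claim that $DW$ is a nucleus. Let $\theta\in D^{-1}\Omega_1$. The affine poles of $\theta\ell_N/\ell_0$ lie among $P_0,\dots,P_N$ and have order at most $r+1\leq q$. Also $\ell_N/\ell_0$ is a unit at $\infty$. By (C3), some iterate of $M$ takes $\theta$ to a differential with only simple poles, all lying among $P_1,\dots,P_{N+1},\infty$.

Now let $\theta$ be any differential of this last kind. By Lemma \ref{tangent}, the poles of $\theta\ell_N/\ell_0$ lie among $P_0,\dots,P_{N-1},\infty$ and have order at most $r$. So Lemma \ref{residue} gives
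\begin{equation}\label{matrix}
M\theta=\sum_{i=0}^{N-1}\Res_{P_i}(\theta\,\ell_N/\ell_0)\,\theta_{i+1}\in W .
\end{equation}
This applies in particular to the elements of $W$, and proves the claim.

Put $\epsilon_N=\pi^{\kappa q^N}\in k$. The Trace Formula gives
\[
\det(1-t\epsilon_NM\mid W)=\sum_{\fa}[\fa]^{-\kappa}\langle\fa\rangle^{\kappa q^N}t^{\deg\fa}.
\]
As $N\to\infty$, the right hand side tends coefficientwise to $Z_{A_1}(-\kappa;t)$.

We now take the limit on the left. By (\ref{matrix}), column $i$ of the matrix of $M$ has nonzero entries only in rows $1$, $2$ and $i+1$. The cycles that occur in the expansion of the determinant therefore have the form
\[
1\to2\to\cdots\to i\to1\qquad\text{or}\qquad 2\to3\to\cdots\to i\to2 .
\]
Hence the coefficient of $t^d$ is a fixed polynomial in the entries with indices at most $d+1$. Because $\eta$ is monic, the linear form
\[
\epsilon_N\ell_N=\epsilon_Ny-\epsilon_N\xi^{rq^N}x+\epsilon_N\eta^{rq^N}
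\]
tends coefficientwise to $1$. So the entry of $\epsilon_NM$ in row $i+1$ and column $i'$ tends to $\Res_{P_i}(\theta_{i'}/\ell_0)$.

The differential $\theta_1/\ell_0=-d(1/\ell_0)$ has no residues, so the first column tends to zero. Only the cycles of the second form survive, and no two of them are disjoint. Therefore
\begin{equation}\label{companion}
Z_{A_1}(-\kappa;t)=1-\sum_{d\geq1}\frac{b_{d+1}}{\ell_0(P_2)\cdots\ell_0(P_d)}\,t^d,\qquad b_i=\Res_{P_1}(\theta_i/\ell_0).
\end{equation}

It remains to evaluate these quantities. For $d\geq1$ the differential $\theta_{d+1}$ is regular at $P_1$, where $\ell_0$ has a simple zero. By Lemma \ref{tangent}, $b_{d+1}$ is the value at $P_1$ of
\[
\frac{\theta_{d+1}}{d\ell_0}=\frac{(x-\xi^{q^d})^r}{(x-\xi)^r\,\ell_d}.
\]
For $d=1$, the first identity of Lemma \ref{tangent} gives
\[
\frac{(x-\xi^q)^r}{\ell_1}=\frac{1+\ell_1^{r-1}}{x-\xi^{q^2}},
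\]
so $b_2=-u^{-r-q}=-u^{-\kappa}$. For $d\geq2$ we have $\ell_d(P_1)=w_{d-1}^q$, so
\[
-b_{d+1}=\left(\frac{\xi^{q^d}-\xi^q}{u\,w_{d-1}^{\,r}}\right)^r .
\]
Finally, $\ell_0(P_{i+1})=w_i^r$ by the third identity of Lemma \ref{tangent}. Substituting in (\ref{companion}) and taking $r$th roots of the coefficients completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $v_d$ be the valuation of the coefficient of $t^d$ in Theorem \ref{closed}. Since $v(\xi)=-r$ and $v(\eta)=-(r+1)$, we have $v(u)=-rq$ and $v(w_i)=-r(r+1)q^i$. Hence $v_0=0$, $v_1=(r+1)r^3$, and
\[
v_d=q^d+rq+r(r+1)(q+\cdots+q^{d-1}),\qquad d\geq2 .
\]
It follows that
\[
v_1-v_0=v_2-v_1=(r+1)r^3,\qquad v_d-v_{d-1}=(r+1)(2r-1)q^{d-1}\quad(d\geq3).
\]
These differences are nondecreasing, so they are the slopes of $Z_{A_1}(-(r+1);t)$. Passing from $[\fa]$ to $\langle\fa\rangle$ subtracts $r+1$ from each slope. This gives the list in Theorem B.

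For the affine line we use Carlitz's formula \cite[Chapter 5]{Thak}:
\[
\sum_{\substack{a\text{ monic}\\ \deg a=d}}a^{-s}=\prod_{i=1}^d(T-T^{q^i})^{-s},\qquad 1\leq s\leq q .
\]
Since $r+1\leq q$, it shows that
\[
R_{\F_q[T]}(r+1)=\{(r+1)(q^d-1)\mid d\geq1\}.
\]
Neither $r^3$ nor $(2r-1)q^{d-1}$ is a power of $q$, so the two lists are disjoint.
\end{proof}

\section{Nonvanishing at Exponents Prime to the Class Number}\label{nonvanishing}

We return to a general ring $A$. The congruence that ends the following proof is the classical argument for $\F_q[T]$. Reduction at a second rational point is also used by Sahoo and Samanta \cite{SS}, for sums over principal ideals.

\begin{proof}[Proof of Theorem C]
Since $p\nmid h$ and $[\fa]^h\in K$, the elements $[\fa]^j$ are separable over $K$. Let $K'=K\overline{\F}_q$, and let $\Gamma$ be the absolute Galois group of $K'$. Then $\Gamma$ acts on $[\fa]^j$ through a character $\psi_{\mathfrak c}$ which depends only on the class $\mathfrak c$ of $\fa$. The map $\mathfrak c\mapsto\psi_{\mathfrak c}$ is a homomorphism.

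Suppose that $\psi_{\mathfrak c}$ is trivial. Then $[\fa]^j\in K'$, so the divisor $j(\fa-\deg\fa\cdot\infty)$ is principal over $\overline{\F}_q$. By Hilbert's Theorem 90 it is principal over $\F_q$. As $j$ is prime to $h$, the class $\mathfrak c$ is trivial. Thus the characters $\psi_{\mathfrak c}$ are pairwise distinct.

Eigenvectors for distinct characters are linearly independent. So if a finite sum of terms $[\fa]^j$ vanishes, then its subsum over the principal ideals vanishes. Apply this first to the coefficients of $Z_A(j;t)$, which vanish in large degree. It shows that
\[
S_d=\sum_{\substack{a\in A\text{ monic}\\ \deg a=d}}a^j
\]
is zero for all large $d$. Applying it next to $\zeta_A(-j)$, we are reduced to proving that $\sum_dS_d\neq0$.

Let $\mathfrak q$ be a prime of $A$ of degree one. For $d>0$, the set of monic elements of degree $d$ is a union of cosets $a+\F_q$. Each coset maps bijectively onto $A/\mathfrak q=\F_q$. Since $j$ is odd, we have $\sum_{\lambda\in\F_q}\lambda^j=0$, and so $S_d\equiv0\pmod{\mathfrak q}$. As $S_0=1$, we conclude that $\sum_dS_d\equiv1\pmod{\mathfrak q}$.
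\end{proof}

The origin of $X$ gives a prime of degree one of $A_n$, and by Lemma \ref{norm} every prime factor of the class number of $A_n$ divides $r+1$. Combining Theorems A and C, we obtain:

\begin{coro}
Let $n>1$. Then $\zeta_{A_n}(-j)\neq0$ for every odd $j>0$ prime to $r+1$, whereas $\zeta_{A_n}$ has a zero of order $(r-1)/n$ at the odd integer $-(q-1)/n$.
\end{coro}

\end{document}
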